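\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}

\title{All eccentricities of absolute retracts in quasi-linear time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\maketitle

\begin{abstract}
A $k$-chromatic graph is an absolute retract of $k$-chromatic graphs if it is a retract of each $k$-chromatic graph in which it embeds isometrically. Ducoffe (2021) computed the diameter of such graphs, with $n$ vertices and $m$ edges, in randomized $\tilde{\cal O}(m\sqrt{n})$ time. For their reflexive counterparts, the Helly graphs, Dragan, Ducoffe and Guarnera computed all the eccentricities in ${\cal O}(m\sqrt{n})$ time. We reduce these bounds to within a logarithmic factor of the optimum. First, we give a deterministic ${\cal O}(m\log n)$-time algorithm for all the eccentricities of an absolute retract of bipartite graphs. Then, we obtain the same bound for Helly graphs, and for the absolute retracts of $k$-chromatic graphs for all $k \geq 3$, with a constant that does not depend on $k$. As a by-product, we solve the weighted center problem in ${\cal O}(m\log^2 n)$ time in the bipartite and Helly cases. Finally, our diameter algorithm needs no promise on its input: on any connected graph, it either returns the exact diameter or correctly reports that the graph belongs to none of these classes.
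\end{abstract}

\section{Introduction}\label{sec:intro}

The eccentricity of a vertex is its largest distance to another vertex. The largest and the smallest eccentricity in a graph are its diameter and its radius. One breadth-first search per vertex gives all these values in ${\cal O}(nm)$ time, and the Strong Exponential-Time Hypothesis excludes an ${\cal O}(m^{2-\epsilon})$-time algorithm already for the diameter~\cite{RoV13}. It is therefore natural to ask which metric properties of a graph allow for a faster algorithm, and how close to linear time they can bring us. A central example is the class of {\em Helly graphs}, in which any pairwise intersecting balls have a common vertex. Ducoffe and Dragan~\cite{DuD21} computed their diameter in randomized $\tilde{\cal O}(m\sqrt{n})$ time. Dragan, Ducoffe and Guarnera~\cite{DDG21} then computed all their eccentricities in deterministic ${\cal O}(m\sqrt{n})$ time.

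Helly graphs can also be defined through retractions. A subgraph $H$ of $G$ is a {\em retract} of $G$ if some edge-preserving map from $G$ to $H$ fixes every vertex of $H$. Among graphs with a loop at each vertex, the Helly graphs are those that are a retract of every graph in which they embed isometrically~\cite{HeR87}. Without loops, the chromatic number must be taken into account. A $k$-chromatic graph is an {\em absolute retract of $k$-chromatic graphs} if it is a retract of every $k$-chromatic graph of which it is an isometric subgraph. For $k=2$ we speak of absolute retracts of bipartite graphs, also known as bipartite Helly graphs. They include the chordal bipartite graphs and the cube-free median graphs~\cite{BDS87}. The main theorem of Ducoffe~\cite{Duc21} is a randomized $\tilde{\cal O}(m\sqrt{n})$-time algorithm for the diameter of the absolute retracts of $k$-chromatic graphs, for every $k \geq 2$. He also computed all the eccentricities of chordal bipartite graphs in linear time, and he pointed out the difficulty of computing them in arbitrary absolute retracts of bipartite graphs.

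Later progress concerns the radius and the central vertices. For arbitrary multiplicative vertex weights, a central vertex can be found in randomized $\tilde{\cal O}(m\sqrt{n})$ time in Helly graphs~\cite{Duc23} and in absolute retracts of bipartite graphs~\cite{CCDDV25}. Quasi-linear bounds for this weighted problem are known in some subclasses: cube-free median graphs~\cite{CCDDV25}, and dually chordal and chordal bipartite graphs~\cite{Duc26}. Closest to our work, Dragan, Ducoffe, Habib and Viennot~\cite{DDHV25} computed the radius of Helly graphs and of absolute retracts of bipartite graphs in randomized quasi-linear time. The radius determines the diameter up to an additive error of one in the first class, and of two in the second. For the exact diameter and for all the eccentricities, we are not aware of any improvement over~\cite{DDG21,Duc21}.

\paragraph{Our results.} We compute all the eccentricities in all of these classes in deterministic ${\cal O}(m\log n)$ time.
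\begin{itemize}
\item Sec.~\ref{sec:k=2} contains the main algorithm (Theorem~\ref{thm:envelope}) and its application to the absolute retracts of bipartite graphs (Theorem~\ref{thm:k=2}). It allows for additive vertex weights, and so it also computes the intersection of any family of balls.
\item In Sec.~\ref{sec:helly}, we transfer this result to Helly graphs (Theorem~\ref{thm:helly}). We deduce a deterministic ${\cal O}(m\log^2 n)$-time algorithm for the weighted center problem in both classes (Corollary~\ref{cor:center}).
\item In Sec.~\ref{sec:k-chromatic}, we treat the absolute retracts of $k$-chromatic graphs for $k \geq 3$ (Theorem~\ref{thm:main-k}). The running time does not depend on $k$.
\item Finally, in Sec.~\ref{sec:robust}, we remove the promise on the input for the diameter problem. On any connected graph, in ${\cal O}(m\log n)$ time, we either find a diametral pair or correctly report that the graph is in none of the above classes (Theorem~\ref{thm:robust}).
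\end{itemize}
These results fall short of linear time, and we leave open whether the factor $\log n$ can be removed.

Our starting point is the ${\cal O}(rm)$-time procedure of~\cite{DuD21} for finding the vertices of eccentricity at most $r$, which was adapted to absolute retracts in~\cite{Duc21}. It splits the vertices into groups, and it represents each group by the intersection of the balls around its members. The Helly property ensures that, when the radii increase by one, this intersection is just replaced by its neighbourhood. In~\cite{DuD21,Duc21} all groups have the same radius, and each increment costs one pass over the graph. We instead give each group its own radius, and we let it grow until it touches more than $b$ edges, for some budget $b$. Our key step is to merge two overlapping groups in ${\cal O}(b)$ time, however different their radii and however large the degrees of their vertices. Once no overlap remains there are only ${\cal O}(m/b)$ groups, and so we can afford to double the budget. This schedule is in the spirit of the minimum spanning tree algorithms of Bor\r{u}vka and of Fredman and Tarjan~\cite{FrT87}.

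\paragraph{Notations.} Input graphs are finite, simple, unweighted and connected. They have $n \geq 2$ vertices and $m$ edges, and they are given by adjacency lists. We work on a RAM with words of ${\cal O}(\log n)$ bits, and integer weights are assumed to fit in a word. For $G=(V,E)$, we write $d_G(u,v)$ for the distance, $N_G(v)$ for the set of neighbours of $v$, and $N_G^r[v]$ for the ball of center $v$ and radius $r$. For $X \subseteq V$, let
$$d_G(v,X) = \min_{x \in X} d_G(v,x), \qquad N_G(X) = \bigcup_{x \in X} N_G(x), \qquad \vol_G(X) = \sum_{x \in X} |N_G(x)|.$$
We call $\vol_G(X)$ the {\em volume} of $X$. The eccentricity of $v$ is denoted by $e_G(v)$. More generally, for a nonempty set $S \subseteq V$ and weights $w : S \to \mathbb{Z}$, let
$$e_{S,w}(v) = \max_{u \in S} \left( w(u) + d_G(u,v) \right).$$
Thus $e_G = e_{V,0}$. The subscript $G$ is dropped when there is no ambiguity. Vertex sets are stored as lists. We allocate a constant number of vertex-indexed arrays once, and we clean them after each use. In this way, volumes and intersections are computed in time linear in the lengths of the lists involved.

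\section{Bipartite graphs}\label{sec:k=2}

Throughout this section, $B=(U_0 \cup U_1,E)$ is a connected bipartite graph with $m \geq 1$ edges. We do not assume that it is an absolute retract, unless we say so. In Sec.~\ref{sec:cones}, we isolate the one consequence of the Helly property that we need. Sec.~\ref{sec:local} presents two local operations, which we assemble in Sec.~\ref{sec:envelope}.

For any integer $t$, we write $U_t$ for the side $U_{t \bmod 2}$. For a nonempty set $X \subseteq U_i$, let $N^0(X) = X$ and $N^{s+1}(X) = N(N^s(X))$. As $B$ has no isolated vertex, we have
$$N^s(X) = \{ v \in U_{i+s} \mid d(v,X) \leq s \}.$$
Note also that $|X|$ and $|N(X)|$ are at most $\vol(X)$, and that $\vol(U_0) = \vol(U_1) = m$.

\subsection{Cells and cones}\label{sec:cones}

A {\em half-ball} is the intersection of a ball with $U_0$ or with $U_1$. The nonempty half-balls are exactly the sets $N^r(\{u\})$, for a vertex $u$ and $r \geq 0$.

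\begin{theorem}[\cite{BDS87}]\label{thm:half-balls}
$B$ is an absolute retract of bipartite graphs if and only if any pairwise intersecting half-balls of $B$ have a common vertex.
\end{theorem}

A {\em cell system} of $B$ is a family ${\cal C}$ of nonempty vertex sets, each contained in one side, such that for all $X,Y \in {\cal C}$:
\begin{enumerate}
\item[(C1)] $N(X) \in {\cal C}$;
\item[(C2)] if $X \cap Y \neq \emptyset$, then $X \cap Y \in {\cal C}$ and $N(X \cap Y) = N(X) \cap N(Y)$.
\end{enumerate}
By induction on $s$, any two intersecting sets $X,Y \in {\cal C}$ satisfy
\begin{equation}\label{eq:commute}
N^s(X \cap Y) = N^s(X) \cap N^s(Y) \qquad \text{for all } s \geq 0.
\end{equation}
The next lemma is the argument behind the small-diameter algorithms of~\cite{DuD21,Duc21}.

\begin{lemma}\label{lem:cells}
If $B$ is an absolute retract of bipartite graphs, then the nonempty intersections of half-balls form a cell system. It contains all the singletons.
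\end{lemma}

\begin{proof}
Let $X = \bigcap_a N^{r_a}(\{u_a\})$ be nonempty. Both (C1) and (C2) follow from the equality $N(X) = \bigcap_a N^{r_a+1}(\{u_a\})$. The left-hand side is clearly contained in the right-hand side. If $v$ is in the right-hand side, then the half-ball $N(v)$ meets each of the sets $N^{r_a}(\{u_a\})$. These sets also meet each other, since they contain $X$. By Theorem~\ref{thm:half-balls}, $v$ has a neighbour in $X$. Finally, the singletons are half-balls of radius zero.
\end{proof}

A {\em cone} is a pair $\gamma = (X,w)$, where $w$ is an integer and $X$ is a nonempty subset of $U_w$. We call $X$ its {\em apex} and $w$ its {\em height}. The cone stands for the function
$$f_\gamma(v) = w + d(v,X),$$
whose values are even on $U_0$ and odd on $U_1$. Its {\em section} at time $t \in \mathbb{Z}$ is
$$\gamma[t] := \{ v \in U_t \mid f_\gamma(v) \leq t \} = \begin{cases} N^{t-w}(X) & \text{if } t \geq w, \\ \emptyset & \text{if } t < w. \end{cases}$$
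The {\em envelope} of a finite family ${\cal F}$ of cones is the function $f_{\cal F} = \max_{\gamma \in {\cal F}} f_\gamma$. By parity, for a vertex $v \in U_i$,
\begin{equation}\label{eq:sections}
f_{\cal F}(v) \text{ is the least } t \equiv i \!\!\pmod 2 \text{ such that } v \in \bigcap_{\gamma \in {\cal F}} \gamma[t].
\end{equation}
Our goal is to compute envelopes. We will repeatedly simplify ${\cal F}$ by the following rules.

\begin{lemma}\label{lem:rules}
Let $\gamma = (X,w)$ and $\gamma'$ be cones, and let $t \geq w$ be such that $\gamma[s] \cap \gamma'[s] = \emptyset$ for all $s < t$.
\begin{enumerate}
\item The families $\{\gamma,\gamma'\}$ and $\{(\gamma[t],t),\gamma'\}$ have the same envelope.
\item If $\emptyset \neq Z \subseteq \gamma[t] \cap \gamma'[t]$, then $f_{(Z,t)} \geq \max\{f_\gamma,f_{\gamma'}\}$.
\item If both apexes are in a cell system ${\cal C}$, and $Z = \gamma[t] \cap \gamma'[t]$ is nonempty, then $Z \in {\cal C}$ and $f_{(Z,t)} = \max\{f_\gamma,f_{\gamma'}\}$.
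\end{enumerate}
\end{lemma}

\begin{proof}
By~\eqref{eq:sections}, it suffices to compare the intersections of the sections at each time $s$. For $s < t$, they are empty for all the families involved. Let $s \geq t$. The section of $(\gamma[t],t)$ at time $s$ is $\gamma[s]$, which proves the first item. The section of $(Z,t)$ is $N^{s-t}(Z) \subseteq \gamma[s] \cap \gamma'[s]$, which proves the second. In the third item, $\gamma[t]$ and $\gamma'[t]$ are in ${\cal C}$ by (C1). Hence $Z \in {\cal C}$ by (C2), and the last inclusion is an equality by~\eqref{eq:commute}.
\end{proof}

\subsection{Two local operations}\label{sec:local}

Fix an integer {\em budget} $b$ with $1 \leq b < m$. A cone $(X,w)$ is {\em small} if $\vol(X) \leq b$, and {\em large} otherwise. We cannot afford to scan the edges at the apex of a large cone. We will scan the edges at another set instead. A {\em guide} for $(X,w)$ is a set $Q \subseteq U_{w+1}$ such that
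$$\vol(Q) \leq b \qquad \text{and} \qquad X \subseteq N(Q).$$
A cone is {\em $b$-bounded} if it is small, or if it is large and stored with a guide. In both cases $|X| \leq b$. A $b$-bounded cone remains bounded when the budget increases.

We say that the replacement of a family of cones ${\cal F}$ by a family ${\cal F}'$ is {\em safe} if:
\begin{itemize}
\item $f_{{\cal F}'} \geq f_{\cal F}$; and
\item whenever all the apexes and guides of ${\cal F}$ are in a cell system ${\cal C}$, so are those of ${\cal F}'$, and $f_{{\cal F}'} = f_{\cal F}$.
\end{itemize}
A safe replacement of a subfamily is safe for the whole family, and so is a sequence of safe replacements. The first condition is needed only for Sec.~\ref{sec:robust}.

Our first operation grows two small cones side by side.

\begin{lemma}\label{lem:grow}
In ${\cal O}(b)$ time, we can safely replace two small cones either by a single $b$-bounded cone, or by one small cone and one large $b$-bounded cone.
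\end{lemma}

\begin{proof}
Let the cones be $\gamma = (X,w)$ and $\gamma' = (X',w')$. Let $t$ be the least integer such that $\gamma[t]$ and $\gamma'[t]$ intersect, or one of them has volume more than $b$. It exists because the sections are eventually whole sides. There are two cases.
\begin{itemize}
\item\underline{Case $Z := \gamma[t] \cap \gamma'[t] \neq \emptyset$.} We output $(Z,t)$. If this cone is large then $t > w$, because $\gamma[w] = X$ has volume at most $b$. Then $Z \subseteq N(\gamma[t-1])$, and $\vol(\gamma[t-1]) \leq b$ by the minimality of $t$. So we take $\gamma[t-1]$ as the guide.
\item\underline{Case $\gamma[t] \cap \gamma'[t] = \emptyset$.} By symmetry, assume $\vol(\gamma[t]) > b$. Again $t > w$. We output $\gamma'$, and the large cone $(\gamma[t],t)$ with the guide $\gamma[t-1]$.
\end{itemize}
In both cases the replacement is safe, by Lemma~\ref{lem:rules} and (C1).

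\smallskip
{\bf Complexity.} We run two breadth-first searches with a common clock, that starts at time $\min\{w,w'\}$. The first search discovers $X$ at time $w$, and then one more layer per time unit. The second one does the same from $X'$ at time $w'$. Thus $\gamma[s]$ is the set of vertices of $U_s$ found by the first search up to time $s$, and similarly for $\gamma'[s]$. For each search and each side, we maintain the list and the volume of the vertices found. Whenever a search finds a vertex, we check whether the other has already found it. This detects time $t$, and we stop there.

Besides reading $X$, the first search only scans the adjacency lists of vertices that it found before time $t$. These vertices are in $\gamma[t-1] \cup \gamma[t-2]$, which has volume at most $2b$. The same holds for the second search. It remains to bound the number of clock ticks. Assume by symmetry $w \leq w'$. The first search finds a new vertex at every time $s$ with $w \leq s < t$. Indeed, it would otherwise have exhausted $B$, and then $\gamma[s] = U_s$ would have volume $m > b$. Hence $t - w \leq 2b$.
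\end{proof}

Our second operation merges two large cones. Here the cone of smaller height may have to be grown for a long time, and its sections may cover the whole graph. The point is that this growth can be simulated using only the edges at the guide of the other cone.

\begin{lemma}\label{lem:merge}
In ${\cal O}(b)$ time, we can safely replace two large $b$-bounded cones whose apexes intersect by a single $b$-bounded cone.
\end{lemma}

\begin{proof}
Let the cones be $\gamma = (X,w)$ and $\gamma' = (X',w')$, with $w \geq w'$, and let $Q$ be the guide of $\gamma$. Since $X$ and $X'$ are in the same side, $w - w' = 2q$ for some integer $q \geq 0$.

\smallskip
{\bf The algorithm.} Let $B_Q$ be the graph with vertex set $Q \cup N(Q)$ that is formed by the edges incident to $Q$. Put $Y_0 := X' \cap N(Q)$. For $j \geq 0$, let $Y_j$ be the set of vertices of $N(Q)$ at distance at most $2j$ from $Y_0$ in $B_Q$. We output $(Z,w)$, where $Z := X \cap Y_q$. If this cone is large, we take $Q$ as its guide.

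\smallskip
{\bf Complexity.} The graph $B_Q$ has at most $b$ edges, and we build it by scanning the adjacency lists of $Q$. One breadth-first search in $B_Q$ then gives $Y_q$. As $|X|,|X'| \leq b$, the total time is in ${\cal O}(b)$.

\smallskip
{\bf Correctness.} Since $X \subseteq N(Q)$, we have $\emptyset \neq X \cap X' \subseteq Y_0 \subseteq Y_q$. Hence $Z$ is nonempty. Moreover $Y_q \subseteq N^{2q}(X') = \gamma'[w]$, and so $Z \subseteq \gamma[w] \cap \gamma'[w]$. The sections of $\gamma$ before time $w$ are empty, so Lemma~\ref{lem:rules} applies with $t = w$. It gives $f_{(Z,w)} \geq \max\{f_\gamma,f_{\gamma'}\}$.

Now assume that $X$, $X'$ and $Q$ are in a cell system ${\cal C}$. We prove by induction on $j$ that
$$Y_j = N^{2j}(X') \cap N(Q),$$
where all neighbourhoods are taken in $B$. For $j=0$ this is the definition. Assume that it holds for $j$. Every neighbour of a vertex of $Q$ is in $N(Q)$, and therefore
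$$N(Y_j) \cap Q = N^{2j+1}(X') \cap Q.$$
This set is nonempty because $\emptyset \neq Y_j \subseteq N(Q)$. By the definition of $B_Q$ we have $Y_{j+1} = N(N(Y_j) \cap Q)$. So, by (C1) and (C2),
$$Y_{j+1} = N\left( N^{2j+1}(X') \cap Q \right) = N^{2j+2}(X') \cap N(Q),$$
which completes the induction. Using $X \subseteq N(Q)$ once more, we get $Z = X \cap N^{2q}(X') = \gamma[w] \cap \gamma'[w]$. The third item of Lemma~\ref{lem:rules} concludes the proof.
\end{proof}

\subsection{Computation of the envelope}\label{sec:envelope}

Algorithm~\ref{alg:round} applies the two operations until neither is possible.

\begin{algorithm}[ht]
\caption{One round with budget $b$.}
\label{alg:round}
\footnotesize
\begin{algorithmic}[1]
\REQUIRE A family $P$ of $b$-bounded cones.
\STATE $L := \emptyset$ \quad {\it // large cones with pairwise disjoint apexes}
\STATE $R := \emptyset$ \quad {\it // at most one small cone}
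\WHILE{$P \neq \emptyset$}
\STATE Remove any cone $\gamma$ from $P$.
\IF{$\gamma$ is small and $R = \emptyset$}
\STATE Add $\gamma$ to $R$.
\ELSIF{$\gamma$ is small}
\STATE Remove the cone $\gamma'$ from $R$, apply Lemma~\ref{lem:grow} to $\gamma,\gamma'$, and add the output to $P$.
\ELSIF{the apex of $\gamma$ meets the apex of some $\gamma' \in L$}
\STATE Remove $\gamma'$ from $L$, apply Lemma~\ref{lem:merge} to $\gamma,\gamma'$, and add the output to $P$.
\ELSE
\STATE Add $\gamma$ to $L$.
\ENDIF
\ENDWHILE
\RETURN $L \cup R$
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:round}
Given $p$ cones that are $b$-bounded, Algorithm~\ref{alg:round} runs in ${\cal O}(pb)$ time. It safely replaces them by at most $2m/b+1$ cones that are $b$-bounded.
\end{lemma}

\begin{proof}
The family $P \cup L \cup R$ only changes through Lemmas~\ref{lem:grow} and~\ref{lem:merge}. So its cones remain $b$-bounded, and the replacement is safe. The apexes in $L$ are pairwise disjoint, and each has volume more than $b$. Therefore $|L| \leq 2m/b$.

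For each vertex, we store a pointer to the cone of $L$ whose apex contains it, if there is one. All apexes have at most $b$ vertices. Hence we can test a cone against $L$, add it to $L$, or remove it from $L$, in ${\cal O}(b)$ time. Each iteration of the loop thus takes ${\cal O}(b)$ time.

To count the iterations, give three tokens to each small cone of $P \cup L \cup R$, and two to each large one. Initially there are at most $3p$ tokens. Lemma~\ref{lem:grow} turns six tokens into at most five, and Lemma~\ref{lem:merge} turns four into at most three. So these lemmas are applied at most $3p$ times. Each application adds at most two cones to $P$, and each iteration removes one. Therefore, there are at most $7p$ iterations.
\end{proof}

We can now prove our main technical result. Note that the algorithm is not given the cell system.

\begin{theorem}\label{thm:envelope}
Let ${\cal F}$ be a family of $p \geq 1$ cones of $B$, and let $M$ be the sum of the volumes of their apexes. In deterministic ${\cal O}(M + m\log(2p))$ time, we can compute all the values of a function $F \geq f_{\cal F}$. If the apexes belong to a common cell system, then $F = f_{\cal F}$.
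\end{theorem}

\begin{proof}
{\bf The algorithm.} We keep a family $A$ of active cones, initially empty, and a family $W$ of waiting cones, initially ${\cal F}$. Set $b := \lceil m/p \rceil$. While $b < m$, we perform the following round:
\begin{enumerate}
\item move from $W$ to $A$ every cone whose apex has volume at most $b$;
\item replace $A$ by the output of Algorithm~\ref{alg:round} on $A$ with budget $b$;
\item double $b$.
\end{enumerate}
At the end, we run one breadth-first search from each apex of $A \cup W$, and we output $F := f_{A \cup W}$.

\smallskip
{\bf Correctness.} A cone is small when it enters $A$, and the budget only increases. So the input of Algorithm~\ref{alg:round} is always $b$-bounded. By Lemma~\ref{lem:round}, the replacement of ${\cal F}$ by the final family $A \cup W$ is safe.

\smallskip
{\bf Complexity.} If no round is performed then $p=1$ or $m=1$, and the searches take ${\cal O}(pm) = {\cal O}(m+M)$ time. Otherwise, there are at most $\lceil \log_2 p \rceil$ rounds. We compute the volumes of the input apexes once. A cone whose apex has volume $x$ waits for ${\cal O}(\log(2x))$ rounds, and so all the executions of Step~1 take ${\cal O}(M)$ time.

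By Lemma~\ref{lem:round}, Step~2 costs ${\cal O}(b)$ per cone of $A$. In the first round this is in ${\cal O}(m+p)$, and $p \leq M$. Consider a later round, with budget $b$. At most $4m/b+1$ cones remain from the previous round, and they cost ${\cal O}(m)$ in total. Every other cone of $A$ has just left $W$, so its apex has volume more than $b/2$. We charge its cost to this volume. Over all the rounds, these charges sum to ${\cal O}(M)$.

The budget of the last round is at least $m/2$. After this round, we thus have $|A| \leq 5$ and $|W| \leq 2M/m$. Hence the final searches take ${\cal O}(m+M)$ time.
\end{proof}

\begin{theorem}\label{thm:k=2}
Let $B$ be an absolute retract of bipartite graphs. For any nonempty vertex set $S$ and any $w : S \to \mathbb{Z}$, we can compute $e_{S,w}(v)$ for all vertices $v$ in deterministic ${\cal O}(m\log(2|S|))$ time. In particular, all the eccentricities can be computed in ${\cal O}(m\log n)$ time.

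On any connected bipartite graph, the algorithm runs within the same time and returns upper bounds on these values.
\end{theorem}

\begin{proof}
For $j \in \{0,1\}$, let $S_j$ be the set of all $u \in S$ such that $u \in U_{w(u)+j}$. Then $S$ is the disjoint union of $S_0$ and $S_1$, and ${\cal F}_j := \{ (\{u\},w(u)+j) \mid u \in S_j \}$ is a family of cones. We have
$$e_{S,w} = \max\{ f_{{\cal F}_0},\ f_{{\cal F}_1} - 1 \},$$
where an empty family is ignored. We apply Theorem~\ref{thm:envelope} to each family, with $p \leq |S|$ and $M \leq 2m$. This always gives upper bounds. By Lemma~\ref{lem:cells}, they are exact if $B$ is an absolute retract of bipartite graphs.
\end{proof}

\section{Helly graphs}\label{sec:helly}

We use a classical correspondence between Helly graphs and absolute retracts of bipartite graphs, due to Bandelt, Farber and Hell~\cite{BFH93}. The direction we need is short, and we include it in the proof.

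\begin{theorem}\label{thm:helly}
Let $G=(V,E)$ be a Helly graph. For any nonempty $S \subseteq V$ and any $w : S \to \mathbb{Z}$, we can compute $e_{S,w}(v)$ for all vertices $v$ in deterministic ${\cal O}(m\log(2|S|))$ time. In particular, all the eccentricities can be computed in ${\cal O}(m\log n)$ time.

On any connected graph, the algorithm runs within the same time and returns upper bounds on these values.
\end{theorem}

\begin{proof}
Let $B$ be the bipartite graph with sides $U_i = V \times \{i\}$, for $i \in \{0,1\}$, in which $(u,0)$ and $(v,1)$ are adjacent if and only if $d_G(u,v) \leq 1$. It is connected, and it has $2m+n$ edges. Reading second coordinates modulo two, we have for all $r \geq 0$:
$$N_B^r(\{(u,i)\}) = N_G^r[u] \times \{i+r\}.$$
So the nonempty half-balls of $B$ are copies of balls of $G$. By Theorem~\ref{thm:half-balls}, if $G$ is Helly then $B$ is an absolute retract of bipartite graphs.

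For each $u \in S$, consider the cone of height $w(u)$ whose apex is the single vertex $(u,w(u))$. Its section at time $t$ consists of the vertices $(v,t)$ such that $w(u) + d_G(u,v) \leq t$. Let $f$ be the envelope of these cones. By~\eqref{eq:sections}, $f(v,i)$ is the least $t \equiv i \pmod 2$ such that $t \geq e_{S,w}(v)$. Therefore,
$$e_{S,w}(v) = \min\{ f(v,0), f(v,1) \}.$$
We conclude by Theorem~\ref{thm:envelope} and Lemma~\ref{lem:cells}.
\end{proof}

In the {\em weighted center problem}, we are given nonnegative weights $\pi(u)$, for $u \in V$, and we want to minimize $r_\pi(v) := \max_{u \in V} \pi(u)d(u,v)$. We assume that products and comparisons involving these weights take constant time. The next result improves on the randomized $\tilde{\cal O}(m\sqrt{n})$-time algorithms of~\cite{Duc23,CCDDV25}.

\begin{corollary}\label{cor:center}
If $G$ is a Helly graph or an absolute retract of bipartite graphs, then we can compute all the vertices minimizing $r_\pi$ in deterministic ${\cal O}(m\log^2 n)$ time.
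\end{corollary}

\begin{proof}
Given $\lambda \geq 0$, let $\rho(u)$ be the largest $j \leq n-1$ such that $j\pi(u) \leq \lambda$. We find it by binary search. Then $r_\pi(v) \leq \lambda$ if and only if $e_{V,-\rho}(v) \leq 0$. By Theorems~\ref{thm:k=2} and~\ref{thm:helly}, we can list all such vertices $v$ in ${\cal O}(m\log n)$ time. We call this a test of $\lambda$, and we say that it succeeds if the list is nonempty.

The optimum $\lambda^*$ is one of the $n^2$ candidates $j\pi(u)$, with $u \in V$ and $0 \leq j < n$. We find it by the standard weighted-median search~\cite{JoM78}. For each $u$, the remaining candidates correspond to an interval of values of $j$. We take the median candidate of each nonempty interval, weighted by the size of the interval, and we test a weighted median $\lambda$ of these numbers. If the test succeeds, we discard all candidates $\geq \lambda$. Otherwise, we discard all candidates $\leq \lambda$. This step takes ${\cal O}(m\log n)$ time and removes at least a quarter of the remaining candidates. So, none is left after ${\cal O}(\log n)$ steps. The value $\lambda^*$ can only be discarded by a successful test of $\lambda^*$ itself, after which no test succeeds. We output the list of the last successful test.
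\end{proof}

\section{$k$-chromatic graphs}\label{sec:k-chromatic}

We now consider the absolute retracts of $k$-chromatic graphs, for $k \geq 3$. In Sec.~\ref{sec:two-colours}, we show that any two colour classes induce a bipartite graph with a natural cell system. In Sec.~\ref{sec:reduction}, we encode the distances from all the vertices of $G$ by cones of this subgraph. The main result follows in Sec.~\ref{sec:main-k}.

Given a proper colouring $c : V \to \{1,\ldots,k\}$, let $V_i$ be the set of vertices of colour $i$. We rely on two known results. The first is one direction of a characterization by Bandelt and Pesch, in the form in which it is stated in~\cite{Duc21}.

\begin{theorem}[\cite{BaP91}]\label{thm:BaP}
Let $G$ be an absolute retract of $k$-chromatic graphs, with $k \geq 3$, and let $c$ be a proper $k$-colouring of $G$. Then, for every colour $i$:
\begin{enumerate}
\item[(a)] if any two balls of a family share a vertex of $V_i$, then some vertex of $V_i$ lies in all of them;
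\item[(b)] every maximal clique has $k$ vertices, and so it meets $V_i$;
\item[(c)] if $d(u,v) \geq 2$, $c(v) \neq i$, and either $c(u) \neq i$ or $d(u,v) \geq 3$, then $v$ has a neighbour $x \in V_i$ with $d(u,x) = d(u,v)-1$.
\end{enumerate}
\end{theorem}

\begin{proposition}[{\cite[Proposition 1]{Duc21}}]\label{prop:colouring}
Given an absolute retract of $k$-chromatic graphs, for some $k \geq 3$ that need not be known, a proper $k$-colouring can be computed in ${\cal O}(m)$ time.
\end{proposition}

In Sec.~\ref{sec:two-colours} and~\ref{sec:reduction}, unless we say otherwise, $G$ and $c$ are as in Theorem~\ref{thm:BaP}.

\subsection{Two colour classes}\label{sec:two-colours}

Let $D_i(u,r) := N_G^r[u] \cap V_i$. We call the pair $(u,r)$ {\em $i$-admissible} if $r \geq 2$, or if $r = 1$ and $c(u) \neq i$. An {\em $i$-cell} is a nonempty intersection of one or more sets $D_i(u,r)$ with $(u,r)$ $i$-admissible. The next two lemmas extend to balls of different radii an argument of~\cite[Sec.~3.3]{Duc21}.

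\begin{lemma}\label{lem:one-ball}
If $i \neq j$ and $(u,r)$ is $i$-admissible, then $N_G(D_i(u,r)) \cap V_j = D_j(u,r+1)$.
\end{lemma}

\begin{proof}
The left-hand side is clearly contained in the right-hand side. Conversely, let $v \in D_j(u,r+1)$. We look for a neighbour of $v$ in $D_i(u,r)$.
\begin{itemize}
\item\underline{Case $u = v$.} By Theorem~\ref{thm:BaP}(b), $v$ has a neighbour in $V_i$, and we have $r \geq 1$.
\item\underline{Case $d(u,v) = 1$.} If $c(u) = i$, take $u$ itself. Otherwise, by Theorem~\ref{thm:BaP}(b), $u$ and $v$ have a common neighbour in $V_i$.
\item\underline{Case $d(u,v) = 2$ and $c(u) = i$.} Then $r \geq 2$. Let $y$ be a common neighbour of $u$ and $v$. Neither $y$ nor $v$ has colour $i$, so by Theorem~\ref{thm:BaP}(b) they have a common neighbour $x \in V_i$. We have $d(u,x) \leq 2 \leq r$.
\end{itemize}
In every other case, Theorem~\ref{thm:BaP}(c) gives a neighbour $x \in V_i$ of $v$ with $d(u,x) = d(u,v)-1 \leq r$.
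\end{proof}

\begin{lemma}\label{lem:coloured-cells}
Let $i \neq j$, and let $X = \bigcap_a D_i(u_a,r_a)$ be nonempty, where all the pairs $(u_a,r_a)$ are $i$-admissible. Then
$$N_G(X) \cap V_j = \bigcap_a D_j(u_a,r_a+1),$$
and this set is a $j$-cell. Moreover, the bipartite graph $G[V_i \cup V_j]$ is connected, and the $i$-cells and the $j$-cells together form a cell system of it.
\end{lemma}

\begin{proof}
Again, one inclusion is clear. Let $v$ be in the right-hand side. By Lemma~\ref{lem:one-ball}, the ball $N_G^1[v]$ shares a vertex of $V_i$ with each ball $N_G^{r_a}[u_a]$. The latter balls all contain $X$. By Theorem~\ref{thm:BaP}(a), $N_G^1[v]$ meets $X$. Since $v \notin V_i$, we get $v \in N_G(X)$, which proves the equality. The set $N_G(X) \cap V_j$ is nonempty by Theorem~\ref{thm:BaP}(b), and all the radii $r_a+1$ are at least two. So it is a $j$-cell.

This equality, together with the one obtained by exchanging $i$ and $j$, gives (C1) and (C2) in $G[V_i \cup V_j]$. Finally, let $u \in V_j$. Its neighbourhood in this subgraph is $D_i(u,1)$. By Lemma~\ref{lem:one-ball}, its next iterated neighbourhoods are $D_j(u,2)$, $D_i(u,3)$, and so on. They eventually cover $V_i \cup V_j$, and so the subgraph is connected.
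\end{proof}

\subsection{Reduction to an envelope}\label{sec:reduction}

We would like to represent each vertex $u$ of $G$ by a cone with apex $D_i(u,1)$ or $D_j(u,2)$. However, these sets may overlap a lot, so that their total volume is too large for Theorem~\ref{thm:envelope}. We first make them disjoint. The following lemma is a variant of the grouping step of~\cite{DuD21,Duc21}.

\begin{lemma}\label{lem:grouping}
Given nonempty vertex sets $X_1,\ldots,X_p$, in ${\cal O}(\sum_a |X_a|)$ time we can partition $\{1,\ldots,p\}$ into groups $A$, and compute the sets $\bigcap_{a \in A} X_a$, in such a way that these sets are nonempty and pairwise disjoint.
\end{lemma}

\begin{proof}
We process the sets one by one. Each vertex points to the group whose current intersection contains it, if there is one. If $X_a$ meets no current intersection, then $a$ starts a new group. Otherwise, we add $a$ to one group whose intersection $Y$ meets $X_a$, and we replace $Y$ by $Y \cap X_a$. This takes ${\cal O}(|X_a| + |Y \setminus X_a|)$ time. We charge each vertex of $Y \setminus X_a$ to the set that started the group, which pays at most once for each of its vertices.
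\end{proof}

\begin{lemma}\label{lem:three-colours}
Let $i,j,l$ be distinct colours, and let $\mu = \vol_G(V_i \cup V_j \cup V_l)$. In ${\cal O}(\mu\log n)$ time we can compute:
\begin{itemize}
\item for every $v \in V_i$, the least odd integer that is at least $\max\{2,e_G(v)\}$;
\item for every $v \in V_j$, the least even integer that is at least $\max\{2,e_G(v)\}$.
\end{itemize}
On any properly coloured connected graph $G$, within the same time, the algorithm either aborts or returns an upper bound on $e_G(v)$ for every $v \in V_i \cup V_j$.
\end{lemma}

\begin{proof}
Let $B := G[V_i \cup V_j]$, with sides $U_1 := V_i$ and $U_0 := V_j$.

\smallskip
{\bf The algorithm.}
\begin{enumerate}
\item Apply Lemma~\ref{lem:grouping} to the sets $D_i(u,1)$, for $u \in V \setminus V_i$. For each resulting intersection $X$, create the cone $(X,1)$.
\item Apply Lemma~\ref{lem:grouping} to the sets $D_l(u,1)$, for $u \in V_i$. Then apply it again to the sets $N_G(Y) \cap V_j$, where $Y$ ranges over the resulting intersections. For each intersection $X$ of this second application, create the cone $(X,2)$.
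\item Apply Theorem~\ref{thm:envelope} in $B$ to the family ${\cal F}$ of all these cones, and output the result.
\end{enumerate}
We abort if $V_i$ or $V_j$ is empty, if $B$ is disconnected, or if a set given to Lemma~\ref{lem:grouping} is empty. By Theorem~\ref{thm:BaP}(b) and Lemma~\ref{lem:coloured-cells}, this never happens for an absolute retract.

\smallskip
{\bf Correctness.} Each cone $\gamma \in {\cal F}$ comes from a group $A_\gamma$ of vertices $u$, and these groups partition $V$. If $\gamma$ is created at Step~1, then its apex is $\bigcap_{u \in A_\gamma} D_i(u,1)$, which is an $i$-cell. If it is created at Step~2, then by Lemma~\ref{lem:coloured-cells} its apex is $\bigcap_{u \in A_\gamma} D_j(u,2)$, which is a $j$-cell. Hence all the apexes belong to one cell system of $B$, and Step~3 returns $f_{\cal F}$. Repeated applications of Lemma~\ref{lem:coloured-cells} also give
\begin{equation}\label{eq:groups}
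\gamma[t] = U_t \cap \bigcap_{u \in A_\gamma} N_G^t[u] \qquad \text{for all } t \geq 2.
\end{equation}
So, for $t \geq 2$ we have $\bigcap_{\gamma \in {\cal F}} \gamma[t] = \{ v \in U_t \mid e_G(v) \leq t \}$. For $t \leq 1$ this intersection is empty, because some cone has height two. By~\eqref{eq:sections}, $f_{\cal F}$ takes the announced values.

On an arbitrary properly coloured graph, if we do not abort, the inclusion $\subseteq$ in~\eqref{eq:groups} still holds by the triangle inequality. Therefore $f_{\cal F} \geq e_G$ on $V_i \cup V_j$, and the output is at least $f_{\cal F}$.

\smallskip
{\bf Complexity.} We obtain $B$ and all the sets $D_i(u,1)$ and $D_l(u,1)$ by scanning the adjacency lists of $V_i$. We detect an empty set by counting the nonempty ones. The sets $Y$ are pairwise disjoint subsets of $V_l$, and so we obtain all the sets $N_G(Y) \cap V_j$ in ${\cal O}(\vol_G(V_l))$ time. Thus Steps~1 and~2 take ${\cal O}(\mu)$ time. The apexes of ${\cal F}$ are pairwise disjoint. Hence there are at most $n$ of them, and their total volume in $B$ is at most $2|E(B)| \leq \mu$. By Theorem~\ref{thm:envelope}, Step~3 takes ${\cal O}(\mu\log n)$ time.
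\end{proof}

\subsection{Main result}\label{sec:main-k}

\begin{theorem}\label{thm:main-k}
If $G$ is an absolute retract of $k$-chromatic graphs, for some $k \geq 2$, then we can compute all its eccentricities, and so its diameter, its radius and its center, in deterministic ${\cal O}(m\log n)$ time. The hidden constant does not depend on $k$.

On any connected graph, within the same time, the algorithm either aborts or returns upper bounds on all the eccentricities.
\end{theorem}

\begin{proof}
If $G$ is bipartite, we apply Theorem~\ref{thm:k=2}. Otherwise, we run the algorithm of Proposition~\ref{prop:colouring}. We abort if it exceeds its time bound or does not return a proper colouring. Let $k \geq 3$ be the number of colours used.

For each $i \in \{1,\ldots,k\}$, we apply Lemma~\ref{lem:three-colours} to the colours $i,i+1,i+2$, taken modulo $k$. Every colour class is involved in three of these calls. So the volumes $\mu$ sum to $6m$, and the total time is in ${\cal O}(m\log n)$.

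A vertex $v \in V_i$ receives an odd value from the call for $i$, and an even value from the call for $i-1$. If $G$ is an absolute retract, then the smaller of the two is $\max\{2,e_G(v)\}$. On any graph, it is at least $e_G(v)$. We output this smaller value, unless $v$ has degree $n-1$, in which case we output $1$.
\end{proof}

\section{Arbitrary graphs}\label{sec:robust}

We do not know how to recognize the above classes in quasi-linear time. For the diameter problem this is not necessary, because the errors of our algorithms on other graphs are one-sided.

\begin{theorem}\label{thm:robust}
There is a deterministic ${\cal O}(m\log n)$-time algorithm that, given any connected graph $G$, does one of the following:
\begin{itemize}
\item it returns the diameter of $G$, together with two vertices at this distance;
\item it correctly reports that $G$ is neither a Helly graph nor an absolute retract of $k$-chromatic graphs for any $k \geq 2$.
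\end{itemize}
\end{theorem}

\begin{proof}
We run the algorithms of Theorems~\ref{thm:helly} and~\ref{thm:main-k}, the first one with $S = V$ and $w = 0$. The first one never aborts. For each vertex $v$, let $\hat{e}(v)$ be the smallest value returned for $v$. We always have $\hat{e} \geq e_G$, and equality holds if $G$ is in one of the classes considered.

We pick a vertex $v$ maximizing $\hat{e}$, and we find a vertex $u$ furthest from $v$ by breadth-first search. If $d(u,v) = \hat{e}(v)$, then every vertex $x$ satisfies $e_G(x) \leq \hat{e}(x) \leq d(u,v)$. So $d(u,v)$ is the diameter, and we return it with $u$ and $v$. Otherwise $\hat{e}(v) \neq e_G(v)$, and so $G$ is in none of these classes.
\end{proof}

\end{document}
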